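\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\oy}{\overline{y}}

\title{Duality-Based Pruning With Any Number of Constraints\\ For Exact Multiple Change-Point Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

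\begin{document}

\maketitle

\begin{abstract}
We study how much of functional pruning (FPOP) can be recovered by duality in exact multiple change-point detection. For a $d$-parametric exponential family, Runge, Truong and Quern\'e proved that their DUST dual has no gap when it is built with at most $d$ constraints. We remove the bound on the number of constraints. The dual test for a candidate $s$ takes the same decision as the non-convex test whenever no constraint precedes the last change of the optimal segmentation up to $s$. In particular, DUST with all constraints coincides with FPOP in every dimension as long as no change is detected. The restriction cannot be dropped: a single earlier constraint can make the decisions differ, and it makes the exact test NP-hard when $d$ is part of the input. We then show that the dual test remains efficient despite this obstruction. For the Gaussian cost, a logarithmic penalty and an arbitrary signal observed in Gaussian noise, it keeps a polylogarithmic number of candidates with high probability. The same bound follows for FPOP, and the optimal segmentation is computed in quasi-linear expected time in every fixed dimension.
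\end{abstract}

\section{Introduction}
\label{sec:intro}

The search for abrupt changes in a time series goes back to Page \cite{page} and now has a large literature, reviewed in \cite{truong}. A standard estimator minimises a negative log-likelihood plus a fixed penalty per segment. Optimal Partitioning \cite{jackson} computes it exactly by dynamic programming, in a time that is quadratic in the data length $n$. Long series therefore require pruning, that is, discarding positions that can no longer be the last change.

PELT \cite{killick} prunes with one inequality and has linear expected cost when the number of changes is proportional to $n$. Functional pruning \cite{rigaill,maidstone}, used in FPOP, discards a candidate once it is beaten at every parameter value. With several parameters this is a non-convex covering problem \cite{runge2020}, which is only approximated in practice \cite{geomfpop}. For a single change, the candidates lie on the convex hull of the cumulative sums, and their expected number for continuous i.i.d.\ data is $O(\log^d n)$ \cite{focus,mdfocus}. The recent papillon algorithm \cite{papillon} carries hull pruning over to multiple changes in univariate models. For multiple changes, the logarithmic number of candidates kept by FPOP is reported there as an empirical fact. We know of no earlier proof of a polylogarithmic bound for general signals.

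Runge, Truong and Quern\'e \cite{dust} write the pruning test as a minimisation with one constraint per competing index. Their DUST rule bounds the minimum from below by a Lagrangian dual. Their main result \cite[Theorem 8]{dust} is that this bound is tight with at most $d$ constraints, $d$ being the number of parameters, and they exhibit a gap with $d+1$ constraints. Similar counting and rank conditions are known for quadratic programs with a common Hessian \cite{beck,wangxia}. Functional pruning involves up to $n$ constraints, so these results do not say whether duality can match it.\\

This work answers that question. The constraints are produced by a dynamic programming recursion, and we exploit this origin. Call an index \emph{recent} for a candidate $s$ if it does not precede the last change of the optimal segmentation up to $s$, and \emph{old} otherwise. We prove three results.
\begin{itemize}
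\item With any number of recent constraints, in any regular exponential family, either the dual prunes $s$ or there is no duality gap (Theorem~\ref{th:main}).
\item With one old constraint the dual can miss a pruning, and the exact test becomes NP-hard (Theorem~\ref{th:hard}). Unless $\mathrm{P}=\mathrm{NP}$, no rule that is polynomial in $n$ and $d$ always matches FPOP.
\item For any signal in Gaussian noise and the usual penalties, the dual test with all constraints keeps polylogarithmically many candidates (Theorem~\ref{th:count}). Complexity bounds for generic data are left open in the conclusion of \cite{dust}. We obtain one for the all-constraint test, though not for the single-constraint test implemented there.
\end{itemize}

Several of our tools come from earlier work. Replacing the log-partition function by a free variable is the linearisation of \cite{mdfocus}, and the relaxation of \cite{wangxia} in the quadratic case. For balls, Runge \cite[Section 3]{runge2020} showed that the covering test becomes convex when an associated polyhedron is unbounded, for instance when the centre of a reference ball violates all its inequalities. Our contribution to this argument is that the recursion itself supplies a violating point. The window of recent indices is the one used by papillon \cite[Theorem 1]{papillon}. Problems involving arbitrary balls are known to be NP-hard \cite{freund,xia}, and our reduction shows that hard instances arise from actual time series. Theorem~\ref{th:count} is a smoothed analysis in the sense of \cite{spielman}, and its proof is close in spirit to isolation arguments \cite{beier}.\\

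Section~\ref{sec:functional} recalls the pruning problem and identifies its dual with a convex program. Section~\ref{sec:duality} gives the strong duality theorem and its limits. Section~\ref{sec:all} bounds the number of candidates. The longer proofs are gathered in the appendix.

\section{Change-point problem and its lifted description}
\label{sec:functional}

\subsection{Model and optimisation problem}

We follow the notation of \cite{dust}. For $a<b$, the segment $y_{ab}$ is $(y_{a+1},\ldots,y_b)$ and its cost is
$$c(y_{ab};\theta)=(b-a)A(\theta)-\theta\cdot\bS_{ab}\,,\qquad \bS_{ab}=\sum_{i=a+1}^b\mathbf{T}(y_i)\in\R^d\,,$$
with $\bS_{00}=0$. The exponential family is minimal and regular. Thus $A$ is smooth and strictly convex on an open convex set $\Theta\subset\R^d$, and it is lower semicontinuous once extended by $+\infty$. Given a penalty $\beta>0$, the global costs are $Q_0=0$ and
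\begin{equation}\label{eq:OP}
Q_t=\min_{0\le s<t}\ \inf_{\theta\in\Theta}q_t^s(\theta)\,,\qquad q_t^s(\theta)=Q_s+c(y_{st};\theta)+\beta\,.
\end{equation}
They are assumed finite. We fix an index $\tau(t)$ attaining the minimum in \eqref{eq:OP}, and set $\tau(0)=0$.

\begin{example}
By the \emph{Gaussian cost} we mean $c(y_{ab};\theta)=\sum_{i=a+1}^b\|y_i-\theta\|^2$ with $y_i\in\R^d$. This is the case $A(\theta)=\|\theta\|^2$, $\mathbf{T}(y)=2y$, with the term $\sum\|y_i\|^2$ added. That term shifts $Q_t$ and all the $q_t^s$ by the same amount and affects no test. The minimiser is the segment mean $\oy_{ab}$.
\end{example}

\subsection{The pruning problem and its dual}

Fix $s<t$ and a set of constraints $\cR\subset\{0,\ldots,t-1\}\setminus\{s\}$. The value of the pruning problem is
$$R_t^s(\cR)=\inf\big\{q_t^s(\theta)\,:\,\theta\in\Theta,\ q_t^s(\theta)\le q_t^r(\theta)\ \hbox{ for all } r\in\cR\big\}\,,$$
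with $\inf\emptyset=+\infty$. The \emph{exact test} prunes $s$ when $R_t^s(\cR)>Q_t+\beta$. With all indices in $\cR$, this is functional pruning.

For multipliers $\mu\in[0,\infty)^{\cR}$, the Lagrangian is
$$\mathcal{L}(\theta,\mu)=q_t^s(\theta)+\sum_{r\in\cR}\mu_r(q_t^s-q_t^r)(\theta)=a(\mu)A(\theta)-b(\mu)\cdot\theta+k(\mu)\,,$$
where $a,b,k$ are affine in $\mu$. Up to a rescaling of the multipliers, the dual function of \cite[Theorem 7]{dust} is $\D_{st}(\mu)=\min_\theta\mathcal{L}(\theta,\mu)$ on the domain
$$\Omega=\{\mu\ge0\,:\,a(\mu)>0,\ b(\mu)/a(\mu)\in\nabla A(\Theta)\}\,.$$
Whenever we test $s$ at time $t$, we assume that $0\in\Omega$. This means that $c(y_{st};\cdot)$ attains its minimum, which is automatic for the Gaussian cost. We set
$$D_t^s(\cR)=\sup_{\mu\in\Omega}\D_{st}(\mu)\le R_t^s(\cR)\,.$$
The \emph{dual test} prunes $s$ when $D_t^s(\cR)>Q_t+\beta$.

\subsection{The dual as a convex program}

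Let $E=\{(\theta,z):\theta\in\Theta,\ z\ge A(\theta)\}$ be the epigraph of $A$. It is closed and convex, and its boundary $\partial E$ is the graph of $A$. For $p=(\theta,z)\in\R^{d+1}$ we define the affine functions
$$f_r(p)=Q_r-rz+\theta\cdot\bS_{0r}\,,\qquad h(p)=f_s(p)-f_t(p)+Q_t+\beta\,.$$
At the point $(\theta,A(\theta))$ we have $h=q_t^s(\theta)$ and $f_s-f_r=(q_t^s-q_t^r)(\theta)$. Hence $R_t^s(\cR)$ is the infimum of $h$ over $\partial E$ under linear constraints. Dualising replaces $\partial E$ by $E$.

\begin{lemma}\label{lem:dual}
The sets $E\cap\{h\le\alpha\}$, $\alpha\in\R$, are compact, and
\begin{equation}\label{eq:relax}
D_t^s(\cR)=\min\big\{h(p)\,:\,p\in E,\ f_s(p)\le f_r(p)\ \hbox{ for all } r\in\cR\big\}\,.
\end{equation}
\end{lemma}

Both tests can now be read on the polyhedron
$$\Pi=\big\{p\in\R^{d+1}\,:\,f_s(p)\le f_r(p)\ \hbox{ for all } r\in\cR\cup\{t\}\big\}\,.$$
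The exact test keeps $s$ if and only if $\Pi$ meets $\partial E$. The dual test keeps $s$ if and only if $\Pi$ meets $E$. For the Gaussian cost, the latter question is settled by minimising $\|\theta\|^2-z$ over $\Pi$, which is a convex quadratic program in $d+1$ variables.

\section{Strong duality with any number of constraints}
\label{sec:duality}

\subsection{Recent constraints}

\begin{definition}
An index $r$ is \emph{recent} for $s$ if $r\ge\tau(s)$, and \emph{old} otherwise.
\end{definition}

All indices larger than $s$ are recent. The next lemma says that, at the parameter fitted to the segment ending at $s$, every recent index is at least as good as $s$.

\begin{lemma}\label{lem:worst}
Let $s\ge1$, $\tau=\tau(s)$ and $\epsilon\ge0$. Suppose that $c(y_{\tau s};\hat\theta)\le\inf_\theta c(y_{\tau s};\theta)+\epsilon$, and let $\hat p=(\hat\theta,A(\hat\theta))$. Then $f_r(\hat p)\le f_s(\hat p)+\epsilon$ for all $r\ge\tau$.
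\end{lemma}

\begin{proof}
For $r>\tau$, recursion \eqref{eq:OP} gives $Q_r\le Q_\tau+c(y_{\tau r};\hat\theta)+\beta$, that is, $f_r(\hat p)\le f_\tau(\hat p)+\beta$. This last inequality also holds for $r=\tau$. By the choice of $\tau$ and $\hat\theta$, we have $Q_s\ge Q_\tau+c(y_{\tau s};\hat\theta)+\beta-\epsilon$, that is, $f_\tau(\hat p)+\beta\le f_s(\hat p)+\epsilon$.
\end{proof}

We write $P_r=(r,\bS_{0r})\in\R^{d+1}$ for the points of the cumulative-sum path.

\begin{theorem}\label{th:main}
We have $R_t^s(\cR)=D_t^s(\cR)$ in each of the following cases, whatever the size of $\cR$:
\begin{enumerate}
\item[(i)] $P_s$ is not an interior point of the convex hull of $\{P_r:r\in\cR\cup\{t\}\}$;
\item[(ii)] every index of $\cR$ is recent for $s$, and $D_t^s(\cR)\le Q_t+\beta$.
\end{enumerate}
Consequently, for every set $\cR$ of recent indices,
$$R_t^s(\cR)>Q_t+\beta\iff D_t^s(\cR)>Q_t+\beta\,.$$
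\end{theorem}

The hull of at most $d+1$ points has empty interior in $\R^{d+1}$. Case (i) therefore contains \cite[Theorem 8]{dust}, without the general-position assumption made in its proof. It is an exponential-family counterpart of the conditions of \cite{runge2020,wangxia}. Case (ii) is the main new statement, as it puts no condition on the geometry of the data.

The proof is in Appendix~\ref{app:main}. Its idea is to start from a solution of \eqref{eq:relax} and to move straight away from the point $\hat p$ of Lemma~\ref{lem:worst}. The constraints stay satisfied and the objective does not increase, until we reach the graph of $A$.

\begin{corollary}\label{cor:nochange}
If $\tau(s)=0$, the dual test with all constraints prunes $s$ at exactly the same times as functional pruning.
\end{corollary}

This covers the no-change regime, in which PELT prunes little. Take the Gaussian cost and data with constant mean $\nu$ and Gaussian noise of variance $\sigma^2$. If $\beta\ge C\sigma^2\log n$ with $C=C(d)$ large, a union bound gives $(b-a)\|\oy_{ab}-\nu\|^2<\beta/2$ for all segments, with high probability. Inserting $K\ge1$ changes then gains less than $(K+1)\beta/2\le K\beta$, so $\tau(s)=0$ for all $s$.

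\begin{remark}
Once both tests prune, the two values may differ, so the inequality in (ii) is needed. Take the Gaussian cost, $y=(1,-1,-\frac12)$, $\beta=\frac92$ and $\cR=\{0,1\}$. Then $\tau(2)=0$, the constraints for $s=2$ are $z\ge\frac94$ and $z\ge1-2\theta$, and $h=11+z+\theta+\frac14$. We get $D_3^2=11+\frac{15}{8}$ and $R_3^2=11+\frac94+\sqrt2$.
\end{remark}

\subsection{Example of a missed pruning}

For general $\cR$, the failures of the dual test have a simple description, analogous to the criterion of \cite{runge2020} for balls.

\begin{proposition}\label{prop:miss}
The exact test prunes $s$ while the dual test keeps it if and only if $\Pi$ is a non-empty polytope whose vertices all lie in the interior of $E$.
\end{proposition}

\begin{proof}
Suppose that $\Pi$ meets $E$ but not $\partial E$. Being connected, it lies in the interior of $E$. It is bounded by Lemma~\ref{lem:dual}, since $h\le Q_t+\beta$ on $\Pi$. The converse follows from the convexity of the interior of $E$.
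\end{proof}

In the example of \cite[Section 4.2]{dust} the values differ, but both tests prune. The decisions can also differ, already with one old constraint.

\begin{example}\label{ex:miss}
Take the Gaussian cost with $d=1$, $y=(2,0,\frac45)$ and $\beta=\frac54$. Then $Q_1=1.25$, $Q_2=2.5$, $Q_3=2.82$ and $\tau(2)=1$. We test $s=2$ at time $t=3$ with $\cR=\{0,1\}$. The recent constraint is $z\ge\frac54$, the old one is $z\ge2\theta-\frac34$, and $h=z-1.6\,\theta+4.39$. The minimum over $E$ is at $(1,\frac54)$. On the parabola $z=\theta^2$, the constraints force $\theta\ge\frac32$ or $\theta\le-\frac{\sqrt5}{2}$. Thus
$$D_3^2=4.04\ <\ Q_3+\beta=4.07\ <\ R_3^2=4.24\,.$$
\end{example}

\subsection{Gaussian case: one old constraint is hard}

One may hope to repair Example~\ref{ex:miss} with a stronger relaxation. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time relaxation does so in general.

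\begin{theorem}\label{th:hard}
For the Gaussian cost, consider the problem of deciding whether $R_t^s(\cR)\le Q_t+\beta$. The input consists of $d$, $s$, $\cR$, and rational $\beta$ and $y_1,\ldots,y_t$.
\begin{enumerate}
\item[(i)] If $\cR$ contains no old index, the problem is solvable in polynomial time.
\item[(ii)] It is NP-hard when $\cR$ contains exactly one old index. It is also NP-hard when $\cR=\{0,\ldots,t-1\}\setminus\{s\}$, that is, for functional pruning.
\end{enumerate}
\end{theorem}

The reduction in Appendix~\ref{app:hard} repeats the first two points of Example~\ref{ex:miss} many times, and replaces the third by a short sequence encoding a Boolean formula.

\section{DUST method with all constraints}
\label{sec:all}

We now bound the number of candidates kept by the dual test, including those it misses. Throughout this section the cost is Gaussian.

\subsection{The algorithm}

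Algorithm~\ref{algo} is the DUST algorithm of \cite{dust} in which every stored index is a constraint and the dual is maximised exactly. The segmentation is recovered by following $n,\tau(n),\tau(\tau(n)),\ldots$

\begin{algorithm}[!ht]
\caption{DUST with all constraints}
\label{algo}
\begin{algorithmic}[1]
\State $Q_0\gets0$,\quad $\cT_1\gets\{0\}$
\For{$t=1,\ldots,n$}
\State Compute $Q_t$ and $\tau(t)$ from \eqref{eq:OP}, with $s$ restricted to $\cT_t$
\State $\cK_t\gets\{s\in\cT_t\,:\,D_t^s(\cT_t\setminus\{s\})\le Q_t+\beta\}$
\State $\cT_{t+1}\gets\cK_t\cup\{t\}$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:stored}
Algorithm~\ref{algo} computes the true costs $Q_t$, and
\begin{equation}\label{eq:kept}
\cK_t=\Big\{s<t\,:\,f_s(p)=\min_{0\le r\le t}f_r(p)\ \hbox{ for some } p\in E\Big\}\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that, for every $p\in E$, the set $\cT_t$ contains all minimisers of $r\mapsto f_r(p)$ on $\{0,\ldots,t-1\}$. This is true for $t=1$. Taking $p\in\partial E$ shows that line 3 is exact. The minima of $f_r(p)$ over $\cT_t\cup\{t\}$ and over $\{0,\ldots,t\}$ agree, so Lemma~\ref{lem:dual} gives \eqref{eq:kept}. The assumption then holds for $\cT_{t+1}$.
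\end{proof}

Functional pruning keeps the subset of $\cK_t$ obtained by requiring $p\in\partial E$ in \eqref{eq:kept}.

\subsection{Pruning capacity}

\begin{theorem}\label{th:count}
For every $d\ge1$ and $\gamma>0$ there is a constant $C$ with the following property. Let $n\ge3$, $\beta>0$, $\sigma>0$ and
$$y_i=\nu_i+\sigma\xi_i\,,\qquad i=1,\ldots,n\,,$$
where $\nu_1,\ldots,\nu_n\in\R^d$ are arbitrary and the $\xi_i$ are independent $\mathcal{N}(0,I_d)$ vectors. Set $\Lambda=\beta/\sigma^2+\log n$. With probability at least $1-n^{-\gamma}$,
$$\max_{t\le n}|\cK_t|\ \le\ C\,\Lambda^{d+1/2}(\log n)^{(3d+9)/2}\,.$$
The same bound holds for the number of indices kept by functional pruning.
\end{theorem}

The signal need not be piecewise constant, and the penalty need not be large enough for consistent estimation. For $\beta=O(\sigma^2\log n)$, the bound is $O((\log n)^{5(d+2)/2})$.

The proof in Appendix~\ref{app:count} groups the candidates into blocks whose length is comparable to $s-\tau(s)$. Within a block, Lemma~\ref{lem:worst} forces each candidate to minimise a projection of the cumulative-sum path, and few indices can do so. Across blocks, each candidate nearly sets a record for one of a few processes $r\mapsto f_r(p)$. A near record is at most a constant factor more likely than a clear record, and a clear record eliminates the earlier candidates attached to that process.

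\begin{corollary}
Fix $d$ and suppose that $\beta/\sigma^2$ is at most a fixed power of $\log n$. Uniformly in the signal, Algorithm~\ref{algo} returns an optimal segmentation in $n(\log n)^{O(1)}$ expected arithmetic operations.
\end{corollary}

\begin{proof}
Step $t$ solves $|\cT_t|$ convex quadratic programs with $d+1$ variables and $|\cT_t|$ constraints. For fixed $d$, this takes $O(|\cT_t|^c)$ operations for some constant $c$ (see \cite{megiddo}). Apply Theorem~\ref{th:count} with $\gamma=c$, and use $|\cT_t|\le n$ on the exceptional event.
\end{proof}

The same argument applies to univariate FPOP, whose cost per step is polynomial in the number of stored indices.

\begin{remark}
Some dependence on $\beta/\sigma^2$ is necessary. In the series of \cite[Proposition 2]{dust}, the functions $q_n^s$ have a common minimum value, attained at distinct points. Each index is then strictly best somewhere, below the threshold, and this persists under a small enough perturbation.
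\end{remark}

\section{Conclusion}

The dual test is exact for any number of recent constraints, so the bound $d$ of \cite{dust} is not an obstacle for them. A single old constraint can make it inexact, and the exact test is then NP-hard. For signals in Gaussian noise, the dual test with all constraints is nevertheless strong enough to give quasi-linear expected time in fixed dimension.

Theorem~\ref{th:count} has three limitations. Its exponent is certainly larger than the order $\log^d n$ suggested by the single-change problem. Its proof uses Gaussian shifts and does not cover other families. Finally, it says nothing about the cheaper version of DUST that compares each candidate with only one stored index.

\begin{appendices}

\section{Proofs of Section \ref{sec:functional}}

\subsection{Proof of Lemma \ref{lem:dual}}

The function $q_t^s$ is closed and convex with a unique minimiser, so its sublevel sets are compact \cite[Corollary 8.7.1]{rockafellar}. On the closed set $E\cap\{h\le\alpha\}$, we have $q_t^s(\theta)\le\alpha$, and $z$ lies between $A(\theta)$ and an affine function of $\theta$. This set is therefore compact.

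For $u\in\R^{\cR}$, let $V(u)$ be the infimum of $h$ over the points of $E$ satisfying $f_s-f_r\le u_r$ for all $r\in\cR$. The function $V$ is convex, bounded below and finite somewhere. By compactness it is lower semicontinuous, and the infimum is attained when finite. Hence $V$ equals its biconjugate \cite[Theorem 12.2]{rockafellar}. At $u=0$ this reads
$$V(0)=\sup_{\mu\ge0}g(\mu)\,,\qquad g(\mu)=\inf_{(\theta,z)\in E}\big\{a(\mu)z-b(\mu)\cdot\theta+k(\mu)\big\}\,.$$
On $\Omega$ we have $g=\D_{st}$, so it remains to restrict the supremum to $\Omega$.

Suppose that $g(\mu)>-\infty$, and let $\mu'=(1-\epsilon)\mu$ with $0<\epsilon<1$. Then $a(\mu)\ge0$, so $a(\mu')\ge\epsilon(t-s)>0$. Moreover,
$$\mathcal{L}(\theta,\mu')=(1-\epsilon)\mathcal{L}(\theta,\mu)+\epsilon q_t^s(\theta)\ge(1-\epsilon)g(\mu)+\epsilon q_t^s(\theta)\,.$$
Thus $\mathcal{L}(\cdot,\mu')$ has compact sublevel sets and attains its minimum on the open set $\Theta$. Its gradient vanishes there, so $\mu'\in\Omega$. Finally $g(\mu')\ge(1-\epsilon)g(\mu)+\epsilon g(0)$, and we let $\epsilon\to0$. \qed

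\section{Proofs of Section \ref{sec:duality}}

\subsection{Proof of Theorem \ref{th:main}}
\label{app:main}

Write $D=D_t^s(\cR)$. If $D=+\infty$, weak duality gives the result. Otherwise let $p$ solve \eqref{eq:relax}. For $r\in\cR\cup\{t\}$, denote by $L_r$ the linear part of $f_s-f_r$:
$$L_r(\theta,z)=(-z,\theta)\cdot(P_s-P_r)\,.$$
Note that $L_t$ is the linear part of $h$. It suffices to find $v\ne0$ such that
\begin{equation}\label{eq:direction}
L_r(v)\le0\quad\hbox{for all } r\in\cR\cup\{t\}\,.
\end{equation}
Indeed, the half-line $\{p+xv:x\ge0\}$ then satisfies all the constraints, and $h\le D$ on it. As $E\cap\{h\le D\}$ is compact, the half-line leaves $E$, so it meets $\partial E$. This gives $R_t^s(\cR)\le D$.

In case (i), a hyperplane through $P_s$ leaves all the $P_r$ in one closed half-space, which is \eqref{eq:direction}.

In case (ii), we may assume $s\ge1$, since $s=0$ falls under (i). If $p\in\partial E$, we are done. Otherwise $p$ is at a distance $\rho>0$ from $\partial E$. We have $(f_s-f_r)(p)\le0$ for $r\in\cR$, and also for $r=t$ because $D\le Q_t+\beta$. For $\epsilon>0$, Lemma~\ref{lem:worst} provides $\hat p_\epsilon\in\partial E$ with $(f_s-f_r)(\hat p_\epsilon)\ge-\epsilon$ for the same indices. The unit vector $v_\epsilon=(p-\hat p_\epsilon)/\|p-\hat p_\epsilon\|$ thus satisfies $L_r(v_\epsilon)\le\epsilon/\rho$. Any limit point of $v_\epsilon$ as $\epsilon\to0$ satisfies \eqref{eq:direction}.

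The final equivalence follows from (ii) and weak duality. \qed

\subsection{Proof of Theorem \ref{th:hard}}
\label{app:hard}

The $Q_r$ are rational and computable in polynomial time. Without old indices, Theorem~\ref{th:main} reduces the problem to a convex quadratic program with rational data. Such programs are solvable exactly in polynomial time \cite{kozlov}, which proves (i). For (ii), we reduce from 3-SAT with three distinct variables per clause.

\medskip
{\it Step 1: the data.} Adding unused variables, we assume that the number $m$ of variables is a perfect square. Assignments are vectors $x\in\{-1,1\}^m$. To each clause we attach the vector $a\in\R^m$ with entry $-1$ for a positive literal, $+1$ for a negative literal, and $0$ elsewhere. The clause is satisfied if and only if $a\cdot x\le1$. Let $a_1,\ldots,a_J$ list these vectors together with the $2m$ signed coordinate vectors. We take $d=m+1$ and set
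$$N=100J^3m^2\,,\quad \beta=\frac{5N}{4}\,,\quad \kappa=\Big(1-\frac1{4m}\Big)\frac{\sqrt m}{6}\,,\quad w_j=\frac12\Big(\frac43\,,\,-\kappa a_j\Big)\in\R\times\R^m\,.$$
The series consists of $N$ copies of $(2,0)$, then $N$ copies of $(0,0)$, then the points $y_{2N+j}=jw_j-(j-1)w_{j-1}$ for $1\le j\le J$, with $w_0=0$. We test $s=2N$ at time $t=2N+J$. The instance has polynomial size, and the mean of $y_{s(s+j)}$ is $w_j$. As $\|w_j\|^2\le m$, we have
$$Y_j:=\sum_{i=s+1}^{s+j}\|y_i\|^2\le4J^3m<\frac{3N}{4}\,.$$

{\it Step 2: the global costs.} We have $Q_r=\beta$ for $1\le r\le N$. For $0\le j\le N$,
\begin{equation}\label{eq:Qmid}
Q_{N+j}=\min\Big\{2\beta\,,\ \beta+\frac{4Nj}{N+j}\Big\}\ge\beta+\frac{5j}{4}\,.
\end{equation}
In particular $Q_s=2\beta$, and $N$ is the only possible value of $\tau(s)$. We claim that, for $1\le j\le J$,
\begin{equation}\label{eq:Qend}
Q_{s+j}=2\beta+Y_j-j\epsilon_j\quad\hbox{with}\quad0\le\epsilon_j\le\frac1{50m}\,.
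\end{equation}
A change at $N$ followed by the parameter $0$ costs $2\beta+Y_j$, so $\epsilon_j\ge0$. For the other bound we go through all segmentations.
\begin{itemize}
\item Three or more segments cost at least $3\beta>2\beta+Y_j$.
\item One segment costs at least $\beta+2N=2\beta+3N/4>2\beta+Y_j$.
\item Two segments with a change at or after $3N/2$ cost at least $2\beta+4N/3>2\beta+Y_j$.
\item With two segments and an earlier change, the second segment contains $N/2$ zeros and the last $j$ points. The cost is at least
$$2\beta+\min_\theta\Big\{\frac N2\|\theta\|^2-2jw_j\cdot\theta+Y_j\Big\}=2\beta+Y_j-\frac{2j^2\|w_j\|^2}{N}\,.$$
\end{itemize}
Hence $\epsilon_j\le2Jm/N\le1/(50m)$.

\medskip
{\it Step 3: the constraints.} Write $\theta=(\theta_0,\theta')$ and $z=\|\theta\|^2$. For $r<s$, the constraint is $Q_s\le Q_r+c(y_{rs};\theta)$. The indices $r=N$ and $r=0$ give
\begin{equation}\label{eq:past}
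z\ge\frac54\,,\qquad z\ge2\theta_0-\frac34\,.
\end{equation}
The first inequality implies all the other constraints with $r<s$. For $0<r<N$, use $c(y_{rs};\theta)\ge Nz$. For $r=N+j$, use \eqref{eq:Qmid} and $c(y_{rs};\theta)=(N-j)z$. By \eqref{eq:Qend}, the indices $r>s$ and the threshold give
\begin{equation}\label{eq:future}
z+\epsilon_j\le\frac43\theta_0-\kappa\,a_j\cdot\theta'\,,\qquad j=1,\ldots,J\,.
\end{equation}
Let $\cR$ consist either of all indices, or of the recent indices and the single old index $0$. In both cases, $R_t^s(\cR)\le Q_t+\beta$ if and only if \eqref{eq:past} and \eqref{eq:future} have a common solution.

\medskip
{\it Step 4: equivalence with satisfiability.} If $x$ satisfies the formula, take $\theta=(1,x/(2\sqrt m))$. Then $z=\frac54$ and \eqref{eq:past} holds. The right-hand side of \eqref{eq:future} is at least $\frac54+\frac1{48m}$, so \eqref{eq:future} holds too.

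Conversely, let $\theta$ be a solution and set $u=\frac43\theta_0-z$. By \eqref{eq:future}, $\kappa\,a_j\cdot\theta'\le u$ for all $j$. The coordinate vectors give $\kappa\|\theta'\|_\infty\le u$, so $u\ge0$. Inequalities \eqref{eq:past} become $\frac54\le z\le\frac32-3u$. Thus $(z,u)$ lies in the triangle with vertices $(\frac54,0)$, $(\frac32,0)$ and $(\frac54,\frac1{12})$. Now
$$\|\theta'\|^2-36u^2=z-\frac9{16}(z+u)^2-36u^2$$
is concave in $(z,u)$. It is positive at the first two vertices and zero at the third. It is therefore non-negative on the triangle, and positive when $u=0$. Since $u=0$ would force $\theta'=0$, we get $u>0$ and $\|\theta'\|\ge6u$.

The vector $x=\kappa\theta'/u$ satisfies $a_j\cdot x\le1$ for all $j$, and $\|x\|^2\ge36\kappa^2\ge m-\frac12$. As $|x_i|\le1$ for all $i$, each $x_i^2$ is at least $\frac12$. A clause violated by the signs of $x$ would give $a_j\cdot x\ge3/\sqrt2>1$. So these signs satisfy the formula. \qed

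\section{Proofs of Section \ref{sec:all}}
\label{app:count}

\subsection{Two lemmas on Gaussian noise}

\begin{lemma}\label{lem:shift}
Let $\xi$ be a standard Gaussian vector and $w$ a fixed vector with $\|w\|\le1$. For every Borel set $F$,
$$\PP(\xi+w\in F,\ w\cdot\xi\le1)\le5\,\PP(\xi\in F)\,.$$
\end{lemma}

\begin{proof}
If $w\cdot x\le1$, the ratio of the densities at $x$ and at $x+w$ is $e^{w\cdot x+\|w\|^2/2}\le e^{3/2}<5$.
\end{proof}

Let $\lambda\ge1$ and $\eta=(3\lambda\sqrt{1+\log n})^{-1}$. An index $s$ of an interval $I$ is a \emph{near-minimiser} of a real sequence $X$ on $I$ if
$$X_r-X_s\ge-\eta\sqrt{|r-s|}\quad\hbox{for all } r\in I\,.$$

\begin{lemma}\label{lem:near}
Let $X_0,\ldots,X_k$, with $k\le n$, have independent Gaussian increments with unit variance and arbitrary means. The number $N$ of its near-minimisers on $[0,k]$ satisfies
$$\PP\big(N\ge10\lceil\lambda^2\rceil\big)\le2n\,e^{-\lambda^2/2}\,.$$
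\end{lemma}

\begin{proof}
Fix an integer $j\ge0$. Let $H_s$ be the event that $s$ is a near-minimiser on $[0,k]$ and that there are at least $j$ near-minimisers on $[s,k]$. Let $F_s$ be the event that $s$ is the first near-minimiser on $[0,k]$ and that $N\ge j$.

Add $w_i=-3\eta/\sqrt{s-i+1}$ to the $i$-th increment for $1\le i\le s$, and leave the others unchanged. Then $\|w\|^2\le9\eta^2(1+\log n)=\lambda^{-2}$. For $r<s$, the difference $X_r-X_s$ increases by at least $3\eta\sqrt{s-r}$.

This shift maps $H_s$ into $F_s$. Indeed, the shifted sequence satisfies $X_r-X_s\ge2\eta\sqrt{s-r}$ for $r<s$, so no such $r$ is a near-minimiser. The near-minimisers on $[s,k]$, which include $s$, are unchanged. Each of them, say $s'$, is now a near-minimiser on $[0,k]$, because for $r<s$
$$X_r-X_{s'}\ge X_s-X_{s'}\ge-\eta\sqrt{s'-s}\ge-\eta\sqrt{s'-r}\,.$$

Lemma~\ref{lem:shift} and the Gaussian tail bound give $\PP(H_s)\le5\,\PP(F_s)+e^{-\lambda^2/2}$. The events $F_s$ are disjoint. If $N\ge j+10$, then $H_s$ occurs for each of the first ten near-minimisers. Summing over $s$ yields
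$$10\,\PP(N\ge j+10)\le5\,\PP(N\ge j)+(n+1)e^{-\lambda^2/2}\,.$$
By induction, $\PP(N\ge10i)\le2^{-i}+ne^{-\lambda^2/2}$. We take $i=\lceil\lambda^2\rceil$.
\end{proof}

\subsection{Proof of Theorem \ref{th:count}}

{\it Step 0: normalisation.} We have $\beta/\Lambda\le\sigma^2$. Split the noise into two independent Gaussian parts, the first with variance $\beta/\Lambda$. We condition on the second part and absorb it into the signal. After rescaling the data and the penalty, we may thus assume that $\sigma=1$ and $\beta=\Lambda\ge\log n\ge1$. We also assume $\beta\le n$, as the bound is trivial otherwise.

Let $\lambda^2=C_0\log n$, where $C_0\ge1$ is chosen in Step 5. Implicit constants depend only on $d$ and $C_0$. We set
$$B=3\big(\sqrt{2\beta}+\lambda\sqrt d\big)=O(\sqrt\beta)\,,\qquad\delta=\frac{\sqrt\beta}{4\lambda\sqrt d}\le\frac\beta4\,.$$
Let $G$ be the event that, for all $a<b$, each coordinate of $\sum_{a<i\le b}\xi_i$ is at most $\lambda\sqrt{b-a}$ in absolute value. Its complement has probability at most $2dn^2e^{-\lambda^2/2}$. The pathwise statements below are made on $G$. No probability is conditioned on $G$.

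We now write the points of $E$ as $p=(\theta,e)$ with $e=z-\|\theta\|^2\ge0$, so that
$$f_r(p)=Q_r-\sum_{i\le r}\big(\|y_i-\theta\|^2+e\big)\,.$$
For $a<b$, recursion \eqref{eq:OP} gives
\begin{equation}\label{eq:gain}
f_b(p)\le f_a(p)+\beta-(b-a)\big(\|\oy_{ab}-\theta\|^2+e\big)\,,\quad\hbox{with equality if } a=\tau(b)\,.
\end{equation}

{\it Step 1: the data are regular after a kept index.} Fix $t$ and a power of two $\ell\le t$. We bound the size of
$$\cC=\{s\in\cK_t\,:\,\ell\le t-s<2\ell\}\,.$$
Assume that $\cC$ is not empty and let $s_0=\min\cC$. A deterministic translation of the data leaves $\cK_t$ unchanged, so we may assume that $\sum_{t-\ell<i\le t}\nu_i=0$.

For each $s\in\cC$, choose a point $p=(\theta,e)$ as in \eqref{eq:kept}, and call it the \emph{witness} of $s$. Let $s\le a<b\le t$. We have $f_s(p)\le f_b(p)$, and $f_a(p)\le f_s(p)+\beta$ by \eqref{eq:gain}. Applying \eqref{eq:gain} to $a$ and $b$ yields
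\begin{equation}\label{eq:flat}
(b-a)\big(\|\oy_{ab}-\theta\|^2+e\big)\le2\beta\,.
\end{equation}
For $a=t-\ell$ and $b=t$, we have $\|\oy_{ab}\|\le\lambda\sqrt{d/\ell}$ on $G$. All witnesses therefore lie in the convex set
$$\mathcal{B}=\big\{(\theta,e)\,:\,\|\theta\|\le B/(3\sqrt\ell),\ 0\le e\le2\beta/\ell\big\}\,.$$
Using \eqref{eq:flat} for the witness of $s_0$, together with $t-s_0<2\ell$, we obtain
\begin{equation}\label{eq:regular}
\Big\|\sum_{a<i\le b}y_i\Big\|\le B\sqrt{b-a}\qquad\hbox{for all } s_0\le a<b\le t\,.
\end{equation}

{\it Step 2: labels, scales and blocks.} Let $a,b\in[s_0,t]$. By \eqref{eq:regular}, the gradient of $f_b-f_a$ in $\theta$ has norm at most $5B\sqrt\ell$ on $\mathcal{B}$. Its derivative in $e$ is at most $2\ell$ in absolute value. Fix a deterministic net $\mathcal{W}\subset\mathcal{B}$ with precision $\delta/(10B\sqrt\ell)$ in $\theta$ and $\delta/(4\ell)$ in $e$, of size
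\begin{equation}\label{eq:net}
|\mathcal{W}|=O\big((\beta/\delta)^{d+1}\big)=O\big((\beta\log n)^{(d+1)/2}\big)\,.
\end{equation}
Rounding its witness, we give each $s\in\cC$ a \emph{label} $p_s\in\mathcal{W}$ such that
\begin{equation}\label{eq:label}
f_s(p_s)\le f_r(p_s)+\delta\qquad\hbox{for all } s_0\le r\le t\,.
\end{equation}

Let $\rho(s)=\min\{s-\tau(s),\,s-s_0,\,\ell\}$. The \emph{scale} of $s$ is the largest power of two $k\le\max\{1,\rho(s)/2\}$, and its \emph{block} is $j=\lfloor s/k\rfloor$. We have $k\le\ell$ and $\rho(s)<4k$. Moreover, $2k\le\rho(s)$ unless $k=1$.

\medskip
{\it Step 3: few indices share a scale and a block.} For $k=1$, a block holds one index. Let $s\in\cC$ have scale $k\ge2$ and block $j$, and set $a=(j-1)k$ and $b=(j+2)k$. Since $2k\le\rho(s)$, we have
$$\max\{\tau(s),s_0\}\le a\le s-k\,,\qquad s+k\le b\le t\,.$$
Let $p=(\theta,e)$ be the witness of $s$, and let $\hat p=(\hat\theta,0)$ with $\hat\theta=\oy_{\tau(s)s}$. On $[\tau(s),t]$, the index $s$ minimises $f_r(p)$, and it maximises $f_r(\hat p)$ by Lemma~\ref{lem:worst}. It therefore minimises
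$$f_r(p)-f_r(\hat p)=2(\theta-\hat\theta)\cdot\sum_{i\le r}y_i-r\big(\|\theta\|^2+e-\|\hat\theta\|^2\big)\,.$$
Here $\theta\ne\hat\theta$. Otherwise, comparing $s$ with $t$ would give $e=0$ and $p=\hat p$. Then \eqref{eq:gain} would give $f_s(p)=f_{\tau(s)}(p)+\beta$, which is impossible for a witness.

After normalising, $s$ minimises $X_r^{u,v}=u\cdot\sum_{i\le r}y_i-vr$ on $[a,b]$, for some unit vector $u$ and some real $v$. Comparing $s$ with $a$ and $b$ gives $u\cdot\oy_{as}\le v\le u\cdot\oy_{sb}$. Hence $|v|\le B/\sqrt k$ by \eqref{eq:regular}.

Fix a net of the unit sphere with precision $\eta/(2B)$, and a net of $[-B/\sqrt k,B/\sqrt k]$ with precision $\eta/(2\sqrt{3k})$. They provide $O((B/\eta)^d)=O(\beta^{d/2}\log^dn)$ deterministic pairs $(u',v')$. By \eqref{eq:regular}, rounding $(u,v)$ changes $X_r-X_s$ by at most $\eta\sqrt{|r-s|}$ for $r\in[a,b]$. So $s$ is a near-minimiser on $[a,b]$ of one of the sequences $X^{u',v'}$.

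Lemma~\ref{lem:near} applies to each of these sequences. Outside its exceptional events, the number of indices of $\cC$ with a given scale and block is
\begin{equation}\label{eq:perblock}
O\big(\beta^{d/2}(\log n)^{d+1}\big)\,.
\end{equation}

{\it Step 4: few blocks share a scale and a label.} Fix a scale $k$ and a label $p=(\theta,e)\in\mathcal{W}$. We show that the corresponding indices occupy $O(\log n)$ blocks. If $k\ge\ell/32$, they occupy at most $33$ blocks. We therefore assume that $k<\ell/32$.

We first define events that do not refer to $\cC$. Fix an integer $r_0$, which will stand for $s_0$. Consider the integers $j$ for which
$$I_j=(a,b]=\big((j-4)k,\,(j+1)k\big]$$
satisfies $r_0\le a$ and $b\le t$. The interval $I_j$ is a union of five \emph{cells} of the form $(ik,(i+1)k]$. Let $W=\min_{r_0\le r\le a}f_r(p)$, which depends only on $y_1,\ldots,y_a$.
\begin{itemize}
\item $V_j$ is the event that $f_r(p)<W-\delta$ for some $r\in I_j$.
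\item $U_j$ is the event that the bounds defining $G$ hold on the five cells, and that some interval $(a',b']\subset I_j$ containing a cell satisfies
\begin{equation}\label{eq:attempt}
(b'-a')\|\oy_{a'b'}-\theta\|^2\ge\frac\beta2\,,\qquad f_{a'}(p)+\beta-(b'-a')\big(\|\oy_{a'b'}-\theta\|^2+e\big)\le W+\delta\,.
\end{equation}
\end{itemize}
Both events depend only on $y_1,\ldots,y_b$. We claim that
\begin{equation}\label{eq:hazard}
\PP(U_j\mid y_1,\ldots,y_a)\le50d\ \PP(V_j\mid y_1,\ldots,y_a)\,.
\end{equation}

Consider the $10d$ shifts obtained by choosing a cell, a coordinate and a sign, and adding $\pm1/(\lambda\sqrt k)$ to that coordinate of every point of the cell. Each shift $w$ has norm $1/\lambda$, and $w\cdot\xi\le1$ on $U_j$. By Lemma~\ref{lem:shift}, it suffices to show that every outcome in $U_j$ is sent into $V_j$ by one of them.

Take $(a',b']$ as in \eqref{eq:attempt} and let $Z=\sum_{a'<i\le b'}(y_i-\theta)$. Choose a cell inside $(a',b']$, a coordinate of $Z$ with absolute value at least $\|Z\|/\sqrt d$, and the sign of that coordinate. This shift changes neither $W$ nor $f_{a'}(p)$. It increases $(b'-a')\|\oy_{a'b'}-\theta\|^2=\|Z\|^2/(b'-a')$ by at least
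$$\frac{2\|Z\|\sqrt k}{\lambda\sqrt d\,(b'-a')}\ge\frac{\sqrt{2\beta}}{\lambda\sqrt d}\sqrt{\frac{k}{b'-a'}}\ge\sqrt{\frac25}\,\frac{\sqrt\beta}{\lambda\sqrt d}>2\delta\,.$$
By \eqref{eq:gain} and \eqref{eq:attempt}, the shifted data satisfy $f_{b'}(p)<W-\delta$. This proves \eqref{eq:hazard}.

Let $\alpha=1/(50d)$. The non-negative variable $(1+\alpha\mathbf{1}_{U_j})(1-\mathbf{1}_{V_j})$ is at most $1+\alpha\mathbf{1}_{U_j}-\mathbf{1}_{V_j}$. By \eqref{eq:hazard}, its conditional expectation is at most $1$. Along a progression $j,j+5,\ldots,j'$, the intervals are disjoint and consecutive, so the product of these variables has expectation at most $1$. Set $M=\lceil50d\lambda^2\rceil$, and call the progression \emph{bad} if at least $M$ events $U$ and no event $V$ occur along it. By Markov's inequality, a given progression is bad with probability at most $(1+\alpha)^{-M}\le e^{-\lambda^2/2}$.

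Suppose that no progression is bad, for any $r_0$, and take $r_0=s_0$. We set aside the occupied blocks with $(j-4)k<s_0$, of which there are at most five. Let $s\in\cC$ have scale $k$, label $p$ and another block $j$. Then $s-s_0\ge4k>\rho(s)$ and $\ell>\rho(s)$. Writing $\tau=\tau(s)$, we get
$$s-\tau=\rho(s)<4k<\ell/8\,.$$
Thus $(\tau,s]\subset I_j\subset(s_0,t]$. The interval $(\tau,s]$ contains a cell, because $k=1$ or $s-\tau\ge2k$. The equality case of \eqref{eq:gain}, with \eqref{eq:label} at $r=\tau$, gives
$$(s-\tau)\|\oy_{\tau s}-\theta\|^2\ge\beta-\delta-\frac\ell8\cdot\frac{2\beta}{\ell}\ge\frac\beta2\,.$$
Inequality \eqref{eq:label} also gives $f_s(p)\le W+\delta$. So \eqref{eq:attempt} holds with $(a',b']=(\tau,s]$, and $U_j$ occurs.

Now suppose that $M+1$ such blocks $j_0<\cdots<j_M$ are congruent modulo $5$, and let $s$ be an index occupying $j_0$. Every interval of the progression $j_0+5,j_0+10,\ldots,j_M$ starts after $s$, so its value $W$ is at most $f_s(p)$. By \eqref{eq:label}, no event $V$ occurs along this progression. The events $U_{j_1},\ldots,U_{j_M}$ do occur, so the progression is bad, a contradiction. At most $5M+5=O(\log n)$ blocks are therefore occupied.

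\medskip
{\it Step 5: conclusion.} The exceptional events of Step 3 are indexed by $(t,\ell,k,j,u',v')$, and those of Step 4 by $(t,\ell,k,p,r_0,j,j')$. Since $\beta\le n$ and $n\ge3$, their number is at most $(C_0n)^{c}$, where $c$ depends only on $d$. Each has probability at most $2n^{1-C_0/2}$. For $C_0$ large enough in terms of $d$ and $\gamma$, their union with the complement of $G$ has probability at most $n^{-\gamma}$.

Outside this union, we bound $|\cK_t|$ for every $t$. There are $O(\log n)$ values of $\ell$ and $O(\log n)$ scales. The number of labels is given by \eqref{eq:net}. Each scale and label occupies $O(\log n)$ blocks, and the number of indices per block is given by \eqref{eq:perblock}. Multiplying,
$$|\cK_t|=O\Big((\log n)^3\,(\beta\log n)^{(d+1)/2}\,\beta^{d/2}(\log n)^{d+1}\Big)=O\Big(\beta^{d+1/2}(\log n)^{(3d+9)/2}\Big)\,.$$
As $\beta=\Lambda$ after normalisation, the theorem is proved. \qed

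\end{appendices}

\begin{thebibliography}{99}

\bibitem{beck} A.~Beck. Convexity properties associated with nonconvex quadratic matrix functions and applications to quadratic programming. \emph{J. Optim. Theory Appl.}, 142, 2009.

\bibitem{beier} R.~Beier and B.~V\"ocking. Typical properties of winners and losers in discrete optimization. \emph{SIAM J. Comput.}, 35, 2006.

\bibitem{freund} R.~M. Freund and J.~B. Orlin. On the complexity of four polyhedral set containment problems. \emph{Math. Programming}, 33, 1985.

\bibitem{jackson} B.~Jackson, J.~D. Scargle, et al. An algorithm for optimal partitioning of data on an interval. \emph{IEEE Signal Process. Lett.}, 12, 2005.

\bibitem{killick} R.~Killick, P.~Fearnhead and I.~A. Eckley. Optimal detection of changepoints with a linear computational cost. \emph{J. Amer. Statist. Assoc.}, 107, 2012.

\bibitem{kozlov} M.~K. Kozlov, S.~P. Tarasov and L.~G. Khachiyan. The polynomial solvability of convex quadratic programming. \emph{USSR Comput. Math. Math. Phys.}, 20, 1980.

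\bibitem{maidstone} R.~Maidstone, T.~Hocking, G.~Rigaill and P.~Fearnhead. On optimal multiple changepoint algorithms for large data. \emph{Stat. Comput.}, 27, 2017.

\bibitem{megiddo} N.~Megiddo. Linear programming in linear time when the dimension is fixed. \emph{J. ACM}, 31, 1984.

\bibitem{page} E.~S. Page. Continuous inspection schemes. \emph{Biometrika}, 41, 1954.

\bibitem{geomfpop} L.~Pishchagina, G.~Rigaill and V.~Runge. Geometric-based pruning rules for change point detection in multiple independent time series. arXiv:2306.09555.

\bibitem{mdfocus} L.~Pishchagina, G.~Romano, P.~Fearnhead, V.~Runge and G.~Rigaill. Online multivariate changepoint detection: leveraging links with computational geometry. arXiv:2311.01174.

\bibitem{rigaill} G.~Rigaill. A pruned dynamic programming algorithm to recover the best segmentations with 1 to $K_{\max}$ change-points. \emph{J. Soc. Fran\c{c}aise Statist.}, 156, 2015.

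\bibitem{rockafellar} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{focus} G.~Romano, I.~A. Eckley, P.~Fearnhead and G.~Rigaill. Fast online changepoint detection via functional pruning CUSUM statistics. \emph{J. Mach. Learn. Res.}, 24, 2023.

\bibitem{papillon} G.~Romano, A.~Liehrmann, P.~Fearnhead and G.~Rigaill. Papillon: pruning dynamic programming for univariate changepoint detection by comparing means. arXiv:2612.34762, 2026.

\bibitem{runge2020} V.~Runge. Is a finite intersection of balls covered by a finite union of balls in Euclidean spaces? \emph{J. Optim. Theory Appl.}, 187, 2020. arXiv:1804.06699.

\bibitem{dust} V.~Runge, C.~Truong and S.~Quern\'e. DUST: a duality-based pruning method for exact multiple change-point detection. arXiv:2507.02467, 2025.

\bibitem{spielman} D.~A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{J. ACM}, 51, 2004.

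\bibitem{truong} C.~Truong, L.~Oudre and N.~Vayatis. Selective review of offline change point detection methods. \emph{Signal Processing}, 167, 2020.

\bibitem{wangxia} S.~Wang and Y.~Xia. Uniform quadratic optimization and extensions. arXiv:1508.01000.

\bibitem{xia} Y.~Xia, M.~Yang and S.~Wang. Chebyshev center of the intersection of balls: complexity, relaxation and approximation. arXiv:1901.07645.

\end{thebibliography}

\end{document}
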